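\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usetikzlibrary{automata,arrows}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\acVal}{\mathbf{acVal}}
\newcommand{\Out}{\mathbf{Out}}
\newcommand{\Hist}{\mathbf{Hist}}
\newcommand{\Alt}{\mathbf{Alt}}
\newcommand{\Hope}{\mathbf{Hope}}
\newcommand{\pay}{\mathsf{payoff}}
\newcommand{\vinit}{v_{\mathsf{init}}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\MPi}{\underline{\mathsf{MP}}}
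\newcommand{\MPs}{\overline{\mathsf{MP}}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Dense}{\mathsf{Dense}}
\newcommand{\Spoil}{\mathsf{Spoil}}
\newcommand{\Spin}{\mathsf{Spin}}

\title{Admissibility in Quantitative Graph Games\\ without Optimal Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenguier, P\'erez, Raskin and Sankur characterized the admissible strategies
of quantitative graph games, and their outcomes, under assumptions on the
existence of optimal strategies. We remove all these assumptions. First, we
characterize admissible strategies by values, for every payoff function.
Second, we describe their outcomes by a greatest fixed point, which gives a
necessary and sufficient condition for admissible strategies to exist. Finally,
we address the problem those authors left open: assume-admissible synthesis for
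mean-payoff games. We show that it is decidable when the specification is a
lower bound on the player's own payoff, and in $\mathsf{NP}$ for any fixed
number of players.
\end{abstract}

\section{Introduction}

When the components of a reactive system have separate goals, a strategy should
be judged against rational opponents. \emph{Admissibility} is a basic form of
rationality: a player discards a strategy if another one is never worse and is
sometimes better. Berwanger~\cite{Ber07} and Faella~\cite{Fae09} developed this
notion for infinite games with Boolean objectives. Algorithms for verification
and synthesis followed in~\cite{BRS14,BRS17}.

Brenguier, P\'erez, Raskin and Sankur~\cite{BPRS16} treated real-valued
payoffs. Their main theorem characterizes admissible strategies by the
antagonistic and cooperative values of histories, provided that every history
has a worst-case optimal strategy. Assuming also cooperative optimality, they
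prove that admissible strategies exist and describe their outcomes. They leave
assume-admissible synthesis open for mean-payoff games.

Later work studies chains of dominated strategies~\cite{BJPRV18},
discounted-sum games~\cite{CPV19} and reachability costs~\cite{MHL25}. The
value-based characterizations used there concern games in which optimal
strategies exist. To our knowledge, neither the general case nor the
mean-payoff problem has been settled.

\subparagraph{Main contributions.}
First, we characterize admissible strategies in \emph{every} game, by a
lexicographic comparison of values (Thm.~\ref{thm:strategies}). The graph may
be infinite, and the payoffs need not be bounded, measurable or determined.
Second, in the same generality, we characterize the outcomes of admissible
strategies and the games that have such strategies (Thm.~\ref{thm:outcomes}).
In particular, attainment of the cooperative values suffices for existence,
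with no assumption on worst-case optimality (Cor.~\ref{cor:existence}).
Finally, we decide whether a player of a mean-payoff game has an admissible
strategy that guarantees a given payoff against all admissible strategies of
the others (Thm.~\ref{thm:mp}). This holds for any number of players, for both
versions of the mean payoff, and with no restriction on memory.

The first proof is a short refinement of the splitting argument
of~\cite{Ber07,BPRS16}; see also the non-dominance witnesses
of~\cite{BJPRV18}. The second borrows the idea of repeatedly discarding
outcomes from work on subgame perfection~\cite{FKMSSV10,BLPR17}. The third uses
a game in which one player proposes a continuation and the other may deviate,
as in~\cite{CHL10,BRV21}, and phases of increasing length, as in~\cite{CHJ05}.
Its new ingredient is a finite certificate that bounds, at each position, the
ratio of two accumulated weights.

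\subparagraph{Example.}
In Fig.~\ref{fig:example}, Player~1 owns the squares and Player~2 the circles.
Player~1 receives $1-1/k$ if $t$ is reached after $k$ visits to $a$ or $b$, and
$0$ if $t$ is never reached. The antagonistic and cooperative values of $v_0$
are both $1$, and neither is attained. Every strategy that moves to $a$ is
dominated by one that leaves $a$ at a suitable other time. Moving to $b$ is
admissible: a strategy that moves to $a$ has a constant payoff below $1$, which
Player~2 can beat from $b$. Yet this admissible strategy has worst-case payoff
$0$, and each of its outcomes pays less than the antagonistic value of $v_0$.
The conditions of~\cite{BPRS16} reject both the strategy and its outcomes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth',initial text={},
  every state/.style={minimum size=7mm,inner sep=1pt}]
\node[state,rectangle,initial] (v) at (0,0) {$v_0$};
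\node[state,rectangle] (a) at (2,0.6) {$a$};
\node[state] (b) at (2,-0.6) {$b$};
\node[state] (t) at (4,0) {$t$};
\path (v) edge (a) (v) edge (b) (a) edge (t) (b) edge (t)
  (a) edge[loop above] (a) (b) edge[loop below] (b) (t) edge[loop right] (t);
\end{tikzpicture}
\caption{A game with admissible strategies but no worst-case optimal strategy.}
\label{fig:example}
\end{figure}

\subparagraph{Structure of the paper.}
Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:strategies} characterizes
admissible strategies, and Sec.~\ref{sec:outcomes} their outcomes and their
existence. Sec.~\ref{sec:applications} treats mean-payoff games, with the
proofs given in the appendix.

\section{Preliminaries}\label{sec:prelim}

A \emph{game} has a finite set $P$ of players, a directed graph $(V,E)$ without
dead ends, a partition $(V_i)_{i\in P}$ of $V$, and an initial vertex $\vinit$.
\emph{Histories} and \emph{outcomes} are the finite and infinite paths from
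$\vinit$, and $\pre$ is the prefix order. Each player~$i$ has an arbitrary
function $\pay_i$ from outcomes to $\mathbb R$. The graph may be infinite until
Sec.~\ref{sec:applications}. We fix a player~$i$ and omit the index when
possible.

A \emph{strategy} $\sigma$ of player~$i$ chooses a successor after each history
ending in $V_i$. With a profile $\tau$ of strategies of the others, it extends
a history $h$ to an outcome $\Out_h(\sigma,\tau)$. Let $\Out_h(\sigma)$ be the
set of these outcomes, and $\Hist_h(\sigma)$ the set of their prefixes that
extend $h$, including $h$ itself. We call them \emph{compatible} with $\sigma$
from $h$.

\subparagraph{Dominance.}
We say that $\sigma'$ \emph{dominates} $\sigma$ from $h$ if
$\pay(\Out_h(\sigma,\tau))\le\pay(\Out_h(\sigma',\tau))$ for all $\tau$, with
strict inequality for some $\tau$. A strategy is \emph{admissible from $h$} if
no strategy dominates it from $h$. When $h$ is omitted, it is $\vinit$.

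\subparagraph{Values.}
Let $\aVal(h,\sigma)$ and $\cVal(h,\sigma)$ be the infimum and the supremum of
the payoffs in $\Out_h(\sigma)$. As in~\cite{BPRS16}, with
$\sup\emptyset=-\infty$, put
\begin{gather*}
\aVal(h)=\sup_\sigma\aVal(h,\sigma),\qquad
\cVal(h)=\sup_\sigma\cVal(h,\sigma),\\
\acVal(h)=\sup\{\cVal(h,\sigma)\mid\aVal(h,\sigma)=\aVal(h)\}.
\end{gather*}
A strategy \emph{secures} $q$ from $h$ if $\aVal(h,\sigma)\ge q$, and then $q$
is \emph{securable} from $h$. A strategy securing $\aVal(h)$ is
\emph{worst-case optimal}. \emph{Assumption~1} of~\cite{BPRS16} is that such a
strategy exists for every $h$. We do not make it unless we say so.

A history $h$ is \emph{rigid} if $\acVal(h)=\aVal(h)$. This common value $q$ is
then finite and securable. A strategy that secures $q$ from a rigid $h$ pays
exactly $q$ on all its outcomes. It is admissible from $h$, because a
dominating strategy would secure $q$ and sometimes obtain more.

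\subparagraph{Alternatives.}
For an outcome $\rho$ and $h\pre\rho$, let $\Alt(\rho,h)$ be the set of
histories $gv\not\pre\rho$ with $h\pre g\pre\rho$ and $\last(g)\notin V_i$.
These \emph{alternatives} are the ways in which the other players can leave
$\rho$. If $\rho\in\Out_h(\sigma)$, then
\begin{equation}\label{eq:alt}
\cVal(h,\sigma)=\sup\bigl(\{\pay(\rho)\}\cup
\{\cVal(s,\sigma)\mid s\in\Alt(\rho,h)\}\bigr).
\end{equation}

\section{Value-based Characterization of Admissible Strategies}
\label{sec:strategies}

Let $\star(h,\sigma)$ be the property
\[
\bigl(\cVal(h,\sigma),\ \aVal(h,\sigma)\bigr)\ \ge_{\mathrm{lex}}\
\bigl(\aVal(h),\ \acVal(h)\bigr).
\]
Thus the best case of $\sigma$ must reach the antagonistic value. In case of a
tie, its worst case must reach $\acVal(h)$.

\begin{theorem}\label{thm:strategies}
In every game, for every history $h_0$ and strategy $\sigma$, the following are
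equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sigma$ is admissible from $h_0$;
\item $\star(h,\sigma)$ holds for all $h\in\Hist_{h_0}(\sigma)$;
\item $\star(h,\sigma)$ holds for all $h\in\Hist_{h_0}(\sigma)$ with
$\last(h)\in V_i$.
\end{enumerate}
\end{theorem}

Under Assumption~1 we have $\acVal(h)\ge\aVal(h)$. A tie then forces all four
values to coincide, and we recover the main theorem of~\cite{BPRS16}. In
Fig.~\ref{fig:example}, the move to $b$ satisfies
$(1,0)\ge_{\mathrm{lex}}(1,-\infty)$. We use two other forms of $\star$.

\begin{lemma}\label{lem:forms}
Each of the following is equivalent to $\star(h,\sigma)$.
\begin{enumerate}[label=(\Alph*)]
\item Either $\cVal(h,\sigma)$ is not securable from $h$, or $h$ is rigid and
$\sigma$ secures $\aVal(h)$ from $h$.
\item No $\sigma'$ satisfies both $\cVal(h,\sigma)\le\aVal(h,\sigma')$ and
$\aVal(h,\sigma)<\cVal(h,\sigma')$.
\end{enumerate}
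\end{lemma}
\begin{proof}
Let $c=\cVal(h,\sigma)$. If $c$ is not securable, then either $c>\aVal(h)$, or
$c=\aVal(h)$ and $\acVal(h)=-\infty$. All three properties hold. If
$c<\aVal(h)$, some $\sigma'$ secures more than $c$, and all three fail. In the
remaining case $c=\aVal(h)$ is securable, so $\acVal(h)\ge c\ge\aVal(h,\sigma)$.
The strategies securing $c$ are the worst-case optimal ones. Hence each
property says that $\aVal(h,\sigma)\ge\acVal(h)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:strategies}]
\fbox{(i)$\Rightarrow$(ii)}
Suppose that $\sigma'$ refutes (B) at $h\in\Hist_{h_0}(\sigma)$, and let
$c=\cVal(h,\sigma)$. Let $\sigma''$ follow $\sigma$, but switch to $\sigma'$ at
$h$. If the outcome misses $h$, nothing changes. Otherwise $\sigma$ obtains at
most $c$ and $\sigma''$ at least $c$. As $\aVal(h,\sigma)<\cVal(h,\sigma')$,
some outcome in $\Out_h(\sigma)$ pays less than $c$, or some outcome in
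$\Out_h(\sigma')$ pays more. A profile producing that outcome gives a strict
inequality, so $\sigma''$ dominates $\sigma$.

The implication (ii)$\Rightarrow$(iii) is immediate.

\fbox{(iii)$\Rightarrow$(i)}
Suppose that $\sigma'$ dominates $\sigma$ from $h_0$, strictly against $\tau$.
Let $h$ be the longest common prefix of the two outcomes against $\tau$. Then
$\last(h)\in V_i$, $\sigma(h)\ne\sigma'(h)$, and
$\aVal(h,\sigma)<\cVal(h,\sigma')$. Any $\rho\in\Out_h(\sigma)$ and
$\rho'\in\Out_h(\sigma')$ separate immediately after $h$. A single profile
therefore produces $\rho$ against $\sigma$ and $\rho'$ against $\sigma'$.
Dominance gives $\cVal(h,\sigma)\le\aVal(h,\sigma')$, and (B) fails at $h$.
\end{proof}

In particular, a strategy admissible from $h_0$ is admissible from every
history in $\Hist_{h_0}(\sigma)$.

\section{Outcomes and Existence of Admissible Strategies}\label{sec:outcomes}

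An outcome may be justified by what the player would obtain at its
alternatives. In general, the cooperative value of an alternative does not tell
us what an \emph{admissible} strategy can obtain there. We therefore consider
\[
\Pi^*(h)=\{q\in(-\infty,+\infty]\mid
q\le\cVal(h,\sigma)\text{ for some $\sigma$ admissible from }h\}.
\]
This set is empty exactly when no strategy is admissible from $h$. We shall
describe $\Pi^*$ without reference to dominance.

A \emph{forecast} $\Pi$ maps each history to a downward-closed, possibly empty,
subset of $(-\infty,+\infty]$. Forecasts form a complete lattice under
pointwise inclusion. Let $\Hope_\Pi(\rho,h)$ be the set of
$q\in(-\infty,+\infty]$ satisfying at least one of the following:
\begin{itemize}
\item $q\le\pay(\rho)$;
\item $q\in\Pi(s)$ for some $s\in\Alt(\rho,h)$;
\item every real $r<q$ belongs to $\Pi(s)$ for infinitely many
$s\in\Alt(\rho,h)$.
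\end{itemize}
The last clause is the one that justifies $v_0b^\omega$ in
Fig.~\ref{fig:example}.

\begin{definition}\label{def:consistent}
An outcome $\rho$ extending $h$ is \emph{$\Pi$-consistent from $h$} if
$\Pi(s)\ne\emptyset$ for all $s\in\Alt(\rho,h)$, and every $g$ with
$h\pre g\pre\rho$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item some element of $\Hope_\Pi(\rho,g)$ is not securable from $g$;
\item $g$ is rigid, $\pay(\rho)\ge\aVal(g)$, and $\aVal(g)$ is securable from
every $s\in\Alt(\rho,g)$.
\end{enumerate}
Let $F(\Pi)(h)$ be the set of $q$ such that, for every real $r<q$, some $\rho$
that is $\Pi$-consistent from $h$ has $\pay(\rho)>r$ and
$q\in\Hope_\Pi(\rho,h)$.
\end{definition}

The map $F$ is a monotone operator on forecasts. The requirement
$\pay(\rho)>r$ prevents a hope from being passed forever from one alternative
to the next without being realized.

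\begin{theorem}\label{thm:outcomes}
In every game, $\Pi^*$ is the greatest fixed point of $F$. An outcome is
compatible with a strategy admissible from $h$ if, and only if, it is
$\Pi^*$-consistent from $h$. In particular, admissible strategies exist if, and
only if, some forecast $\Pi\subseteq F(\Pi)$ has $\Pi(\vinit)\ne\emptyset$.
\end{theorem}

By the first lemma below, $\Pi^*\subseteq F(\Pi^*)$. By the second, every
$\Pi\subseteq F(\Pi)$ is contained in $\Pi^*$. The Knaster--Tarski theorem
gives the first assertion, and the same two lemmas give the others.

\begin{lemma}\label{lem:necessary}
If $\sigma$ is admissible from $h$ and $\rho\in\Out_h(\sigma)$, then $\rho$ is
$\Pi^*$-consistent from $h$ and $\cVal(h,\sigma)\in\Hope_{\Pi^*}(\rho,h)$.
\end{lemma}
\begin{proof}
The strategy is admissible from each alternative $s$, so
$\cVal(s,\sigma)\in\Pi^*(s)$. Let $h\pre g\pre\rho$. The supremum
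in~\eqref{eq:alt}, taken at $g$, is attained or is approached by infinitely
many alternatives. Hence $\cVal(g,\sigma)\in\Hope_{\Pi^*}(\rho,g)$. The two
cases of Lem.~\ref{lem:forms}(A) give (a) and (b), respectively.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $\Pi\subseteq F(\Pi)$, let $\rho$ be $\Pi$-consistent from $h$, and let
$q\in\Hope_\Pi(\rho,h)$. Some $\sigma$ admissible from $h$ has
$\rho\in\Out_h(\sigma)$ and $\cVal(h,\sigma)\ge q$.
\end{lemma}
\begin{proof}
Call a triple $(h,\rho,q)$ as in the statement a \emph{task}, with
\emph{promise} $q$. We define $\sigma$ by expanding tasks into children,
starting with the given task in generation $0$.

To expand $(h,\rho,q)$, let $\sigma$ follow $\rho$ from $h$. Let $g_0$ be the
first prefix from $h$ on at which (a) fails, if there is one. Then (b) holds at
$g_0$, and all elements of $\Hope_\Pi(\rho,g_0)$ are at most $\aVal(g_0)$. So
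$\pay(\rho)=\aVal(g_0)$, and this number bounds $\Pi(s)$ for all
$s\in\Alt(\rho,g_0)$. From each such $s$, let $\sigma$ secure $\aVal(g_0)$.
Then $\sigma$ secures it from the rigid history $g_0$, and is admissible from
$g_0$. Call the remaining elements of $\Alt(\rho,h)$ \emph{open}.

For each prefix $g$ from $h$ on and before $g_0$, pick
$q_g\in\Hope_\Pi(\rho,g)$ that is not securable from $g$. We choose
$q_s\in\Pi(s)$ for the open alternatives so that
\begin{align}
q&\le\sup\bigl(\{\pay(\rho)\}\cup\{q_s\mid s\in\Alt(\rho,h)\text{ open}\}\bigr),
\label{eq:promise}\\
q_g&\le\sup\bigl(\{\pay(\rho)\}\cup\{q_s\mid s\in\Alt(\rho,g)\text{ open}\}\bigr)
\quad\text{for all such }g.\label{eq:local}
\end{align}
Each single inequality can be met, by the definition of $\Hope_\Pi$ and because
alternatives that are not open offer at most $\pay(\rho)$. Each $s$ occurs in
finitely many inequalities, so we take the largest of its finitely many
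choices.

Every open $s$ yields a child $(s,\rho_s,q_s)$. If the child is in generation
$k$, we use $q_s\in F(\Pi)(s)$ to choose $\rho_s$ with
\begin{equation}\label{eq:realize}
\pay(\rho_s)>\min(q_s,k)-1/k.
\end{equation}
Children start at strictly longer histories, so this defines $\sigma$ at all
histories compatible with it from $h$.

Every task $(s,\rho_s,q_s)$ satisfies $\cVal(s,\sigma)\ge q_s$. Otherwise, take
a real $r$ with $\cVal(s,\sigma)<r<q_s$. The outcomes of this task and of its
descendants lie in $\Out_s(\sigma)$, so they pay less than $r$.
By~\eqref{eq:promise}, any of these tasks with promise above $r$ has a child
with promise above $r$. Then~\eqref{eq:realize} gives
$\cVal(s,\sigma)\ge\min(r,k)-1/k$ for all large $k$, a contradiction.

Finally, let $g\in\Hist_h(\sigma)$. If $g$ extends the history $g_0$ of some
task, then $\star(g,\sigma)$ holds by Thm.~\ref{thm:strategies}. Otherwise $g$
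lies on the outcome of a task, before its $g_0$. By~\eqref{eq:alt}
and~\eqref{eq:local}, $\cVal(g,\sigma)\ge q_g$, so $\cVal(g,\sigma)$ is not
securable. Again $\star(g,\sigma)$ holds, and $\sigma$ is admissible from $h$.
\end{proof}

\subparagraph{Sufficient conditions for existence.}
Say that $\cVal(h)$ is \emph{attained} if it is the payoff of an outcome
extending $h$.

\begin{corollary}\label{cor:existence}
Suppose that, for every $h$, either $\cVal(h)$ is attained or
$\cVal(h)>\sup_{h\pre g}\aVal(g)$. Then $(-\infty,\cVal(h))\subseteq\Pi^*(h)$
for all $h$. Whenever $\cVal(h)$ is attained, it is attained by an outcome of a
strategy admissible from $h$. In particular, admissible strategies exist in
each of these cases:
\begin{enumerate}
\item all cooperative values are attained;
\item Assumption~1 holds and the set of antagonistic values contains no
infinite increasing sequence, as happens for prefix-independent payoffs on a
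finite graph.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $\Pi(h)=(-\infty,\cVal(h))$. If $\cVal(h)>\sup_{h\pre g}\aVal(g)$, every
outcome extending $h$ with payoff above that supremum satisfies (a) throughout.
If $\cVal(h)$ is attained, take an outcome attaining it. At the first prefix
from which $\cVal(h)$ is securable, if any, continue instead with an outcome of
a securing strategy. The payoff remains $\cVal(h)$. Condition (a) holds before
that prefix and (b) from it on. Thus $\Pi\subseteq F(\Pi)$, and
Lem.~\ref{lem:sufficient} applies.

In case 2, $\sup_{h\pre g}\aVal(g)$ is a maximum and is securable from some
$g$. If it equals $\cVal(h)$, then $\cVal(h)$ is attained.
\end{proof}

\begin{remark}
Case 1 removes Assumption~1 from the existence theorem
of~\cite[Sec.~3]{BPRS16}. The cooperative assumption of that theorem must be
read as attainment by an outcome, as in its proof. A strategy with
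$\cVal(h,\sigma)=\cVal(h)$ is not enough. In the game $\mathcal G$ of that
section, the player may repeatedly ask the opponent for a token. He is paid the
number of tokens when he stops, and $0$ if he never stops. Stopping at once is
worst-case optimal, and stopping at the first refusal has cooperative value
$+\infty$. Nevertheless, no strategy is admissible.
\end{remark}

Under Assumption~1, the securable numbers are those at most $\aVal(g)$. If the
hypothesis of Cor.~\ref{cor:existence} also holds, Def.~\ref{def:consistent}
for $\Pi^*$ reduces to the following conditions, which are those
of~\cite[Sec.~5]{BPRS16}.

\begin{corollary}\label{cor:classical}
Under these two hypotheses, $\rho$ is compatible with an admissible strategy
if, and only if, every $g\pre\rho$ satisfies one of the following, where
$q=\aVal(g)$:
\begin{enumerate}[label=(\alph*)]
\item $\pay(\rho)>q$, or $\cVal(s)>q$ for some $s\in\Alt(\rho,g)$;
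\item $g$ is rigid, $\pay(\rho)\ge q$, and $\aVal(s)\ge q$ for all
$s\in\Alt(\rho,g)$.
\end{enumerate}
In case (b), every $g'$ with $g\pre g'\pre\rho$ is rigid with $\aVal(g')=q$.
\end{corollary}

For the last sentence, follow $\rho$ from $g$ and secure $q$ at all
alternatives. This strategy is admissible from $g$ and always pays $q$. Now
apply Lem.~\ref{lem:forms}(A) at $g'$.

\section{Applications and Future Works}\label{sec:applications}

From now on the graph is finite, and each player $j$ has rational edge weights
$w_j$, given in binary. The payoff $\MPi$ is the limit inferior of the average
weight, and $\MPs$ is its limit superior.

\subparagraph{Quantitative assume-admissible synthesis.}
This problem asks whether player~$i$ has an admissible strategy that enforces a
specification against every profile of admissible strategies of the
others~\cite[Sec.~6]{BPRS16}.

Some restriction on the specification is necessary. Velner~\cite{Vel15} proved
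that it is undecidable who wins a two-player game whose objective is a Boolean
combination of threshold conditions on the $\MPi$ values of several weight
functions. Give both players zero weights, so that all their strategies are
admissible, and add a player without vertices for each weight function. This
turns his problem into assume-admissible synthesis. Negating the weights does
the same for $\MPs$. We consider the basic specification that player~$i$
obtains a given payoff.

\begin{theorem}\label{thm:mp}
Let all payoffs be $\MPi$, or all be $\MPs$. Given a player~$i$ and
$c\in\mathbb Q$, it is decidable whether $i$ has an admissible strategy
$\sigma$ such that $\pay_i(\Out(\sigma,\tau))\ge c$ for every profile $\tau$ of
admissible strategies of the other players. The problem is in
$\mathsf{NEXPTIME}$, and in $\mathsf{NP}$ for any fixed number of players.
\end{theorem}

The reduction suggested in~\cite[Sec.~6]{BPRS16} replaces admissibility of
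$\sigma$ by the requirement that each of its outcomes be compatible with
\emph{some} admissible strategy. We cannot use it, because this requirement is
too weak.

\begin{example}
Let $[k]$ be a sink whose loop has weight $k$ for Player~1. All other weights,
for both players, are $0$. Player~1 owns $v_0,s_1,t_1,t_2$, and Player~2 owns
$s_2,t,r$. The edges are
\[
v_0\to s_1,t;\quad s_1\to[2],s_2;\quad s_2\to s_1,[3];\quad
t\to t_1,t_2;\quad t_1,t_2\to[1],r;\quad r\to[0],[3].
\]
Moving to $t$ and then always to $[1]$ secures $1$. Each of the two outcomes is
compatible with an admissible strategy, namely the one that chooses $r$ at the
other vertex $t_k$. However, no admissible strategy secures $1$. One that moves
to $t$ must allow $r$, since $\aVal(v_0)=2$. One that moves to $s_1$ never
chooses $[2]$, since $\acVal(s_1)=3$.
\end{example}

Shifting and scaling, we assume that $c=0$ and that weights are integers. Here
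values depend only on the last vertex and are rational. Antagonistic values are
secured by positional strategies~\cite{EM79,ZP96}, and cooperative values are
attained on cycles. So Cors.~\ref{cor:existence} and~\ref{cor:classical} apply
to every player. A vertex $v$ is rigid for $j$ exactly when, in the subgraph of
vertices with $\aVal_j\ge\aVal_j(v)$, it reaches no cycle of mean above
$\aVal_j(v)$~\cite[Sec.~6]{BPRS16}.

\subparagraph{Demands of the other players.}
For $j\ne i$, let $I_j(v)$ be $[\aVal_j(v),\infty)$ if $v$ is rigid for $j$,
and $(\aVal_j(v),\infty)$ otherwise. The \emph{demand} $D_j$ of a history is
initially $I_j(\vinit)$. If it has endpoint $q$, an edge $(v,v')$ updates it as
follows.
\begin{itemize}
\item If $v\notin V_j$ and $\cVal_j(v'')>q$ for some successor $v''\ne v'$ of
$v$, it is \emph{reset} to $I_j(v')$.
\item Otherwise, it becomes $(q,\infty)$ if $\aVal_j(v')<q$, and
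$D_j\cap I_j(v')$ if not.
\end{itemize}
Between resets the demand can only shrink. Call an outcome
\emph{$j$-irrational} if it has finitely many resets of $D_j$ and $\pay_j$ is
outside the final demand.

\begin{lemma}\label{lem:demands}
An outcome is compatible with an admissible strategy of $j$ if, and only if, it
is not $j$-irrational. A history $h$ with demand $D_j$ is compatible with such
a strategy if, and only if, $\cVal_j(h)\in D_j$.
\end{lemma}

\subparagraph{A zero-sum game.}
We define an arena for two players, Eve and Adam. At each position Eve chooses
a \emph{move}, which consists of one \emph{main} edge and possibly some
\emph{side} edges. Adam then chooses an edge of this move. Different moves have
different edges.

Positions are the reachable tuples $(v,(D_j)_{j\ne i},D)$. The
\emph{obligation} $D$ is $[0,\infty)$, or $(q,\infty)$ for an antagonistic
value $q\ge0$ of player~$i$. The initial position is
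$(\vinit,(I_j(\vinit))_{j\ne i},[0,\infty))$. A position is \emph{plausible} if
$\cVal_j(v)\in D_j$ for all $j\ne i$. There are three kinds of position.
\begin{enumerate}
\item An implausible position is terminal. Eve wins there if $D=[0,\infty)$ or
$\cVal_i(v)\in D$, and loses otherwise.
\item A plausible position with $v$ rigid for $i$ and $\aVal_i(v)\in D$ is
terminal, and Eve wins there.
\item Any other position has one move for each successor $v'$ of $v$. Its main
edge leads to $v'$ with obligation $D\cap(\aVal_i(v),\infty)$. If
$v\notin V_i$, it has side edges to the other successors, with obligation
$[0,\infty)$. All edges update the demands.
\end{enumerate}
Let $O$ be the set of infinite plays that have infinitely many side edges, or
whose $\pay_i$ lies in the final obligation. Let $\Psi$ be the set of infinite
plays that have $\pay_i\ge0$ or are $j$-irrational for some $j\ne i$. Eve wins
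the infinite plays in $W=O\cap\Psi$.

\begin{lemma}\label{lem:reduction}
Player~$i$ has a strategy as in Thm.~\ref{thm:mp} if, and only if, Eve wins
from the initial position.
\end{lemma}

The objective $W$ is a Boolean combination of many mean-payoff and
$\omega$-regular conditions. Two facts make it tractable. First, Eve can always
be analysed with just two weights at a time, say $x$ and $y$. Second, $O$ only
constrains plays in which Adam eventually follows her proposals. As a result,
her ability to keep the average of $y$ nonnegative, while that of $x$ stays
positive, is described by one slope per position.
Appendix~\ref{app:mp} turns this into a finite certificate and proves
Thm.~\ref{thm:mp}.

\subparagraph{Future works.}
We do not determine the exact complexity of the problem in Thm.~\ref{thm:mp}.
The theorem also does not cover strict thresholds, games that mix $\MPi$ and
$\MPs$, or specifications that combine the player's own payoff with temporal
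operators.

\appendix

\section{Proof of Lem.~\ref{lem:demands}}

We apply Cor.~\ref{cor:classical} to player~$j$. The endpoint of the demand is
the largest antagonistic value seen since the last reset. A reset therefore
supplies condition (a) for all prefixes since the preceding reset. This settles
outcomes with infinitely many resets.

Otherwise, let $q$ be the final endpoint. Let $g$ be the first prefix after the
last reset, or from the start if there is none, with $\aVal_j(g)=q$. No
alternative from $g$ on has cooperative value above $q$. If $\pay_j>q$, all
prefixes after the last reset satisfy (a). If $\pay_j<q$, both conditions fail
at $g$. If $\pay_j=q$, the prefixes between the last reset and $g$ satisfy (a),
and $g$ requires (b). Condition (b) then holds at $g$ exactly when all prefixes
from $g$ on are rigid with value $q$, in which case it holds at all of them.
This happens exactly when the final demand is $[q,\infty)$.

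Now let $h$ have a demand with endpoint $q$. If $\cVal_j(h)>q$, extend $h$ by
an outcome of payoff $\cVal_j(h)$ of a strategy admissible from $h$. If the
demand is $[q,\infty)$, then $h$ is rigid with value $q$; extend it by an
outcome of a strategy securing $q$. In both cases every prefix satisfies (a) or
(b). In the remaining case, the demand is $(q,\infty)$ and $\cVal_j(h)\le q$.
No further reset is possible, and every extension is $j$-irrational.\qed

\section{Proof of Lem.~\ref{lem:reduction}}

\fbox{$\Leftarrow$}
Let $\sigma$ follow a winning strategy of Eve until a terminal position is
reached. At an implausible one, it switches to a strategy that is admissible
from there and has an outcome of payoff $\cVal_i$ (Cor.~\ref{cor:existence}).
At a plausible one, it switches to a worst-case optimal strategy, which is
admissible from there by rigidity.

Against admissible opponents, all positions are plausible and the outcome is
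not irrational for anyone, by Lem.~\ref{lem:demands}. So
$\pay_i\ge0$, whether the play terminates or lies in $\Psi$.

By Thm.~\ref{thm:strategies}, it remains to show
$\cVal_i(h,\sigma)>\aVal_i(h)$ for each compatible $h$ before a terminal
position. As $h$ is plausible, it extends to an outcome against admissible
opponents, so $\cVal_i(h,\sigma)\ge0$. This suffices if $\aVal_i(h)<0$.
Otherwise, let Adam follow main edges from $h$. All subsequent obligations are
contained in $(\aVal_i(h),\infty)$. The play lies in $O$ or reaches a terminal
position won by Eve. Either way, $\sigma$ has an outcome extending $h$ with
payoff in such an obligation.

\fbox{$\Rightarrow$}
Let $\sigma$ be as in the theorem. Eve keeps the history $h$ compatible with
$\sigma$. At each plausible position she holds a \emph{witness} in
$\Out_h(\sigma)$ whose payoff lies in the obligation $D$. Initially, and after
a side edge, such a witness exists by Lem.~\ref{lem:demands} and the guarantee
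of $\sigma$.

At a nonterminal position, put $D'=D\cap(\aVal_i(h),\infty)$. If $D'\ne D$,
then $\aVal_i(h)\in D$, so $h$ is not rigid. Since $\aVal_i(h)$ is securable,
Lem.~\ref{lem:forms}(A) gives $\cVal_i(h,\sigma)>\aVal_i(h)$. Eve then takes a
new witness with payoff in $D'$. She plays the move whose main edge follows her
witness.

An implausible position that is initial or reached by a side edge has
$D=[0,\infty)$. One reached by a main edge has $\cVal_i\in D$, because of the
witness. So Eve wins all terminating plays. On an infinite play with finitely
many side edges, the witness changes finitely often, so $O$ holds. Finally,
$\Psi$ holds by Lem.~\ref{lem:demands} and the guarantee of $\sigma$.\qed

\section{Proof of Thm.~\ref{thm:mp}}\label{app:mp}

Let $n$ be the number of positions, and $Z_0$ the set of terminal positions won
by Eve. For an edge weight $z$ and a finite path $h$, let $z(h)$ be the total
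weight and $|h|$ the number of edges. For an infinite play, $\underline z$ is
the limit inferior of the average weight. Let $\Fin(R)$ be the set of infinite
plays with finitely many edges in $R$, and $\Dense(B)$ the set of those in
which the edges of $B$ have positive upper density. We often use that a finite
path decomposes into simple cycles and one simple path.

A \emph{frequency vector} on a strongly connected edge set $H$ is a convex
combination $f$ of the uniform distributions on its simple cycles. We write
$z(f)$ for its average weight. Every limit point of the edge frequencies of an
infinite path in $H$ is a frequency vector. Conversely, from any position of
$H$ some path has limiting frequencies $f$: in stage $k$, traverse each cycle a
number of times proportional to $k$, with the appropriate coefficients.

\subsection{A normal form for the objective}

An \emph{option} $a$ consists of edge sets $R_a,B_a$, integer weights
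$x_a,y_a$, and a relation $\rhd_a\in\{\ge,>\}$. Put
\[
\Spoil_a=\Dense(B_a)\cup\{\underline x_a\le0\},\qquad
\Psi_a=\Fin(R_a)\cap\bigl(\Spoil_a\cup\{\underline y_a\rhd_a0\}\bigr).
\]

\begin{lemma}\label{lem:normal}
In time polynomial in the size of the arena, one can compute options with
$\Psi=\bigcup_a\Psi_a$, including an option $0$ with $R_0=\emptyset$, such that
the following holds.
\begin{itemize}
\item For $\MPs$: $B_a=\emptyset$ and $x_a=-w_i$ for all $a$.
\item For $\MPi$: $x_0=1$; for all $a$, $B_0\subseteq B_a$, $y_a=w_i$ and
$\rhd_a$ is $\ge$; and each infinite play lies in $\Fin(R_a)$ for at most one
$a\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
The nonzero options are the pairs $a=(j,I)$, where $j\ne i$ and $I$ is a demand
for $j$, with endpoint $q$. Let $R'_a$ contain all edges except those that have
$D_j=I$ at both ends and do not reset $D_j$. A play is $j$-irrational exactly
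when, for some $I$, it lies in $\Fin(R'_{(j,I)})$ and $\pay_j\notin I$. Below,
rational weights are scaled to integers.

For $\MPs$, take $y_0=-1$ with $\rhd_0$ equal to $\ge$. For $a=(j,I)$, take
$R_a=R'_a$ and $y_a=q-w_j$. Let $\rhd_a$ be $\ge$ if $I$ is open, and $>$ if it
is closed.

Consider $\MPi$. If $I$ is closed, a cycle avoiding $R'_a$ consists of vertices
that are rigid for $j$ with value $q$. Its mean $w_j$-weight is thus at most
$q$. Adding a difference of shortest-path potentials makes $q-w_j$ nonnegative
on all edges outside $R'_a$. Let $B'_a$ be the set of those edges where it
becomes positive. On $\Fin(R'_a)$, we have $\pay_j<q$ exactly on $\Dense(B'_a)$.

Call a position \emph{$j$-saturated} if $D_j=[\cVal_j(v),\infty)$. All
positions of an infinite play are plausible, and $\cVal_j$ never increases.
Hence, after a $j$-saturated position, such a play stays $j$-saturated and
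never resets or changes $D_j$. Call an edge \emph{cyclic} if it projects into a
strongly connected component of $(V,E)$ that is a single simple cycle. Staying
in that component forever then determines all future demands and payoffs.

Let $B_0$ consist of the cyclic edges for which this continuation is irrational
for some $j\ne i$, and of the edges of $B'_{(j,I)}$ that leave a $j$-saturated
position. Then $\Dense(B_0)\subseteq\Psi$. Obtain $R_a$ from $R'_a$ by adding
all cyclic edges and all edges leaving $j$-saturated positions. Put
\[
(B_a,x_a)=(B_0,\,w_j-q)\text{ if $I$ is open},\qquad
(B_a,x_a)=(B_0\cup B'_a,\,1)\text{ if $I$ is closed}.
\]
Every $\Psi_a$ is contained in $\Psi$. Conversely, a play that is irrational
through $a$ lies in $\Psi_a$, unless it takes the added edges infinitely often.
In that case it lies in $\Dense(B_0)$. So $\Psi=\bigcup_a\Psi_a$.

Finally, a play in $\Fin(R_{(j,I)})$ ends in a component that is not a single
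cycle. It therefore visits infinitely often a vertex $v$ with two successors in
that component; fix one such $v$. Eventually the positions are plausible and
not $j$-saturated, so $\cVal_j>q$ throughout the component. If $v\notin V_j$,
each late visit to $v$ would reset $D_j$. Thus $j$ is the owner of $v$, and $I$
is its final demand. The pair $(j,I)$ is unique.
\end{proof}

In both cases $\Spoil_0\subseteq\Spoil_a$. Let $\Lambda\ge1$ bound all $|x_a|$
and $|y_a|$. A simple cycle $C$ is \emph{$a$-spoiling} if it meets $B_a$ or has
$x_a(C)\le0$. Let $\Spin_a\subseteq\Spoil_a$ be the set of plays that
eventually repeat one such cycle forever. All these objectives, and $W$, are
prefix-independent.

\subsection{Certificates}

A \emph{subarena over $Z$} is a nonempty set $M$ of moves whose set of sources
$\pos(M)$ is disjoint from $Z$, and whose edges end in $\pos(M)\cup Z$. Plays
of $M$ stop at $Z$, and then count as won by Eve for every objective. A
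\emph{main path} of $M$ uses only main edges of its moves. We say that $M$
\emph{avoids} $R$ if none of its edges ending outside $Z$ is in $R$.

Subsets $M_1,\dots,M_k$ of $M$ \emph{cover} $M$ if each $M_l$ is a subarena
over $Z\cup\pos(M_1)\cup\dots\cup\pos(M_{l-1})$, and their positions exhaust
$\pos(M)$. If Eve wins a prefix-independent objective everywhere in each $M_l$,
she wins it everywhere in $M$, since the index can only decrease.

Given $\theta:\pos(M)\to[0,\infty)$, let $M[\ell]$ be the set of moves of $M$
whose source, and whose edge ends outside $Z$, all have $\theta\le\ell$. When
the option is clear, we write $x,y,B$ for $x_a,y_a,B_a$.

\begin{definition}\label{def:block}
An \emph{$a$-block} is a subarena $M$ that avoids $R_a$ and is of one of two
types. A \emph{trivial} block has one move per position, and all its simple
cycles are $a$-spoiling. Otherwise there is a function $\theta$, strictly
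positive if $\rhd_a$ is $>$, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item There are moves $\kappa(p)\in M[\theta(p)]$, one at each position $p$,
such that every simple cycle $C$ of their edges that avoids $B$ has
$y(C)\ge\ell\,x(C)$. Here $\ell$ is the constant value of $\theta$ on $C$.
\item For every position $p$ and real $\ell\ge\theta(p)$, a main path of
$M[\ell]$ leads from $p$ to one of the following:
\begin{enumerate}[label=(\roman*)]
\item the set $Z$;
\item a main simple cycle $C$ of $M[\ell]$ that meets $B$, or that has
$x(C)\le0$ and $y(C)\ge\ell\,x(C)$;
\item a main simple cycle $C$ of $M[\ell]$ with $x(C)>0$ and
$y(C)>\ell\,x(C)$;
\item for $\MPi$ only, a strongly connected set $H$ of main edges of $M[\mu]$,
where $\mu\le\ell$ is a value of $\theta$, with frequency vectors $f,f'$ such
that
\[
w_i(f)\in D,\qquad w_i(f')\ge\inf D,\qquad y(f')\ge\mu\,x(f').
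\]
Here $D$ is the obligation, which is constant on $H$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$a$-region} over $Z$ is a subarena that avoids $R_a$, is covered by
$a$-blocks, and has from each position a main path that reaches $Z$ or lies in
$W\cup\Spin_0$. A \emph{certificate} is a subarena over $Z_0$ that is covered
by regions, for possibly different options, and has from each position a main
path that reaches $Z_0$ or lies in $W$.
\end{definition}

We prove that Eve wins from a nonterminal position exactly when it belongs to a
certificate.

\subsection{Soundness}

\begin{lemma}\label{lem:block-sound}
In an $a$-block, Eve wins $W\cup\Spin_a$ from every position.
\end{lemma}
\begin{proof}
In a trivial block, an infinite play with finitely many side edges is in
$\Spin_a$. Any other infinite play is in $O$. If $B$ has density $0$ on it,
cycle decomposition gives $\underline x\le0$. So it is also in $\Psi_a$.

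In a nontrivial block, Eve plays in rounds and maintains a \emph{level} $\ell$.
A round starting at time $T$ begins with $(T+1)^2$ steps of $\kappa$, during
which $\ell$ is $\theta$ of the current position. She then proposes a simple
main path given by (B2), and continues according to its case.
\begin{itemize}
\item In case (ii), she repeats $C$ forever.
\item In case (iii), at time $t$, she repeats $C$ another $t^2$ times. She then
raises $\ell$ to $y(C)/x(C)$ and applies (B2) again. There are finitely many
simple cycles, so this happens finitely often in a round.
\item In case (iv), she lowers $\ell$ to $\mu$ and follows a path in $H$ with
limiting frequencies $f_m=(1-\frac1m)f'+\frac1mf$.
\end{itemize}
Any side edge taken after the $\kappa$-phase starts a new round.

To choose $m$, fix these paths in advance. Their prefixes of length $t$ have
$(y-\mu x)$-weight at least $-At/m-C_m$, where $A$ is independent of $m$. Eve
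takes the largest $m\le T$ with $C_m\le T$, or $m=1$ if there is none. Thus
$m\to\infty$ as $T\to\infty$.

An infinite play with finitely many rounds ends in case (ii) or (iv). In the
first case it is in $\Spin_a$. In the second, its payoff is
$w_i(f_m)\in D\subseteq[0,\infty)$, so it is in $W$.

A play with infinitely many rounds is in $O$ and avoids $R_a$. Suppose that it
is not in $\Spoil_a$. Its prefix $h_t$ of length $t$ then has $o(t)$ edges in
$B$, and $x(h_t)>0$ for large $t$. Put $\Delta(t)=y(h_t)-\ell_t\,x(h_t)$, where
$\ell_t$ is the current level. Levels range over a finite set. For large $t$,
lowering the level cannot decrease $\Delta$. Moreover, the level does not rise
when a side edge starts a new round.

Within each phase, $\Delta$ decreases by at most $o(t)$ up to time $t$:
\begin{itemize}
\item A $\kappa$-phase has at most $n$ stretches of constant level. By (B1),
only cycles meeting $B$ and a bounded number of other edges contribute a loss.
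\item A simple path loses $O(1)$. So does repeating a cycle in case (ii) or
(iii), unless the cycle meets $B$, in which case the loss is $o(t)$.
\item Case (iv) loses at most $At/m+T$, and $T\le\sqrt t$.
\end{itemize}
Call the end of a $\kappa$-phase, or of a completed repetition in case (iii), a
\emph{checkpoint}. At a checkpoint, the play before that phase has length
$O(\sqrt t)$. Hence $\Delta(t)\ge-o(t)$ there. This remains true after the
level is raised in case (iii), since $C$ has weight $0$ for the new level. At
most three phases separate consecutive checkpoints. So $\Delta(t)\ge-o(t)$ at
all times.

It follows that $\underline y\ge(\min\theta)\,\underline x$. As
$\underline x>0$, we get $\underline y\rhd_a0$, and the play is in $W$.
\end{proof}

\begin{lemma}\label{lem:spin}
Let $M$ be a subarena over $Z$ avoiding $R_a$, and let $U\supseteq W$ be
prefix-independent. Suppose that from every position Eve wins $U\cup\Spin_a$,
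and some main path reaches $Z$ or lies in $U$. Then she wins $U$ from every
position.
\end{lemma}
\begin{proof}
Eve follows a winning strategy for $U\cup\Spin_a$. Suppose that at time $t$ the
play ends with repetitions of one $a$-spoiling cycle that cover all but
$\sqrt t$ of its steps. She then switches to a main path as in the statement.
At the next side edge, she restarts with a winning strategy from the new
position.

Consider an infinite play with finitely many switches. It has a suffix that is
a main path in $U$, or a suffix that follows a winning strategy and is not in
$\Spin_a$. Either way it is in $U$. A play with infinitely many switches is in
$O$, and some cycle causes infinitely many of them. If that cycle meets $B_a$,
the play is in $\Dense(B_a)$. Otherwise $\underline x_a\le0$. So the play is in
$O\cap\Psi_a\subseteq W$.
\end{proof}

By Lem.~\ref{lem:block-sound}, and Lem.~\ref{lem:spin} with $U=W\cup\Spin_0$,
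Eve wins $W\cup\Spin_0$ everywhere in a region. By Lem.~\ref{lem:spin} with
$a=0$ and $U=W$, she wins $W$ everywhere in a certificate.

\subsection{Completeness}

We use positional determinacy of mean-payoff games~\cite{EM79} in the following
form. For real weights on a subarena over $Z$, its positions split into two
sets. On the first, Eve can choose one move per position so that all edges stay
in the set or end in $Z$, and all cycles have nonnegative weight. On the
second, Adam can choose one edge per move so that these edges stay in the set,
and all their cycles have negative weight.

Call a subarena \emph{$a$-tame} if Adam has a choice $\alpha$ of one edge per
move, ending outside $Z$, that forms no $a$-spoiling cycle. Apply determinacy
to the weight $(n\Lambda+1)\mathbf 1_{B_a}-x_a$. It shows that a subarena
avoiding $R_a$ either contains a trivial $a$-block or is $a$-tame.

Let $M$ be $a$-tame, let $\sigma$ be a strategy of Eve in $M$ from some
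position, and let $0<\eps<1/(2n)$. A play following $\alpha$ has at most $n$
edges in $B$. Along it, the total of $x-\eps$ grows at rate at least $1/(2n)$,
and never falls by more than $n(\Lambda+1)$. For $K>0$, put
\[
x'=x-\eps-K\mathbf 1_B .
\]
Given a finite play $h_0$ of $\sigma$, let $S$ be the set of finite plays $h$
of $\sigma$ that extend $h_0$, do not reach $Z$, and have $x'(g)>0$ whenever
$h_0\pre g\pre h$. We call $S$ an \emph{$\eps$-tree} for $a$ if it contains
$h_0$ and all its continuations in which Adam follows $\alpha$.

\begin{lemma}\label{lem:tree}
Let $(G_l)$ be a nonempty countable family of sets of finite plays. Suppose
that no infinite play of $\sigma$ outside $\Spoil_a$ has infinitely many
prefixes in every $G_l$. Then, for some $K$ and $l$, some $\eps$-tree of
$\sigma$ is disjoint from $G_l$.
\end{lemma}
\begin{proof}
Suppose not, and list the indices as $l_1,l_2,\dots$, each infinitely often. We
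build a play in stages $K=1,2,\dots$. In stage $K$, Adam follows $\alpha$ for
at least one step, until the current play is the root of an $\eps$-tree with
parameter $K$. He then extends it within this tree to an element of $G_{l_K}$.

During this extension, $x(h)\ge\eps|h|$, and $h$ has at most $\Lambda|h|/K$
edges in $B$. The next $\alpha$-phase worsens these bounds by constants
independent of $K$. So the resulting play has $\underline x\ge\eps$, and $B$
has density $0$ on it. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $M$ be $a$-tame. Suppose that, for arbitrarily small $\eps$, some strategy
$\sigma$ in $M$ has an $\eps$-tree $S$ for $a$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item no element of $S$ ends with an edge of $R_a$;
\item if $\rhd_a$ is $\ge$, then $y(h)\ge-\eps|h|$ on $S$; if it is $>$, then
$y(h)\ge\delta|h|$ on $S$ for some $\delta>0$, which may depend on $\eps$;
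\item every infinite branch of $S$ outside $\Spoil_a$ is in $O$.
\end{enumerate}
Then $M$ contains an $a$-block.
\end{lemma}
\begin{proof}
\emph{Slopes.}
Fix $\eps$. Let $y'=y+\eps$ if $\rhd_a$ is $\ge$, and $y'=y$ otherwise, so that
$y'(h)\ge0$ on $S$. For a position $p$, let $\theta_\eps(p)$ be the limit
inferior of $y'(h)/x'(h)$ over $h\in S$ ending in $p$, as $x'(h)\to\infty$. Put
$\theta_\eps(p)=\infty$ if $x'$ is bounded on those plays. Then
$\theta_\eps\ge0$, and $\theta_\eps>0$ if $\rhd_a$ is $>$. The branch following
$\alpha$ shows that some position has $\theta_\eps\le2n(\Lambda+1)$.

Let $M_\eps[r]$ be the set of moves of $M$ that have no edge of $R_a$ ending
outside $Z$, and whose source and edge ends outside $Z$ have
$\theta_\eps\le r$. For each real $r\ge0$, there is $N$ such that:
\begin{quote}
$(*)$ If $h\in S$, $x'(h)\ge N$ and $y'(h)\le r\,x'(h)$, then
$\sigma(h)\in M_\eps[r]$, and every one-edge extension of $h$ under $\sigma$
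that ends outside $Z$ is in $S$.
\end{quote}
Indeed, for large $N$ these extensions keep $x'$ positive, so they are in $S$
and (T1) applies. Their ratio is at most $r+O(1/N)$. This excludes the finitely
many positions with $\theta_\eps>r$.

\emph{Property (B1) for $x',y'$.}
Let $\ell$ be a finite value of $\theta_\eps$, and choose $r>\ell$ below all
larger values. Then $M_\eps[r]=M_\eps[\ell]$. By $(*)$, every position with
$\theta_\eps=\ell$ has a move in this set. Consider the game on these positions
and moves, with weight $y'-\ell x'$, in which $Z$ and the positions with
$\theta_\eps<\ell$ are won by Eve.

Suppose that Adam's set contains a position $p$. He can stay in his set while
making every $k$ steps weigh at most $-\gamma k+O(1)$, for some $\gamma>0$.
Take $h\in S$ ending in $p$, with $X=x'(h)\to\infty$ and
$y'(h)=(\ell+o(1))X$. For a small fixed $\beta>0$, any
$\lfloor\beta X\rfloor$ further steps keep $x'$ in $[X/2,2X]$ and the ratio at
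most $r$. By $(*)$, Adam can play his strategy for that long against $\sigma$,
within $S$. The final ratio is at most $\ell-\gamma\beta/2+o(1)$, at a position
with $\theta_\eps=\ell$. This contradicts the definition of $\theta_\eps$.

Hence there are moves $\kappa(p)\in M_\eps[\theta_\eps(p)]$, for all $p$ with
finite $\theta_\eps(p)$, whose simple cycles satisfy
$y'(C)\ge\theta_\eps\,x'(C)$.

\emph{The limit.}
Let $\eps\to0$ along a sequence on which $\kappa$ is constant and $\theta_\eps$
converges pointwise to some $\theta$ with values in $[0,\infty]$. Some value of
$\theta$ is finite. Let $M'$ consist of the moves of $M$ that have no edge of
$R_a$ ending outside $Z$, and whose source and edge ends outside $Z$ have
finite $\theta$. Each $p$ with finite $\theta(p)$ has
$\kappa(p)\in M'[\theta(p)]$, so $M'$ is a subarena. On cycles avoiding $B$,
the weights $x',y'$ tend to $x,y$. This gives (B1).

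\emph{Property (B2).}
Fix $p\in\pos(M')$ and a real $\ell\ge\theta(p)$, and suppose that (i)--(iii)
all fail. Choose $r>\ell$ such that $(\ell,r]$ contains no value of $\theta$
and no slope $y(C)/x(C)$ of a simple cycle. For small $\eps$, we have
$M_\eps[r]=M'[\ell]$ and $\theta_\eps(p)<r$.

Let $C$ be a main simple cycle of $M'[\ell]$, reachable from $p$ by a main path
of $M'[\ell]$. It avoids $B$, and $y(C)<r\,x(C)$. For $x(C)>0$ this follows
from the failure of (iii). For $x(C)\le0$ it follows from the failure of (ii)
and the choice of $r$. So $r\,x'(C)-y'(C)>0$ for all these cycles, when $\eps$
is small.

Take $h\in S$ ending in $p$ with $r\,x'(h)-y'(h)$ very large, and follow the
main edges of $\sigma$. While the moves are in $M'[\ell]$, the total of
$rx'-y'$ falls by at most a constant, and so stays above $rN$. Since $y'\ge0$
on $S$, the hypotheses of $(*)$ continue to hold. As (i) fails, we obtain an
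infinite branch of $S$ that stays in $M'[\ell]$ after $h$. It has finitely many
edges in $B$, and $rx'-y'$ grows linearly along it. Hence so does $x'$, and the
branch is outside $\Spoil_a$. By (T3), its payoff lies in its final obligation
$D$. For $\MPs$ this is impossible, since $\underline x>0$ means $\pay_i<0$.

For $\MPi$, let $H$ be the set of edges used infinitely often. Let $\mu_\eps$
be the largest value of $\theta_\eps$ on the sources, and edge ends outside
$Z$, of the corresponding moves. Infinitely often, the branch or a one-edge
extension of it in $S$ ends at a position with this value. At these times the
ratio along the branch is at least $\mu_\eps-o(1)$. Let $f_\eps$ be a limit
point of the edge frequencies at these times. Then
$y'(f_\eps)\ge\mu_\eps\,x'(f_\eps)$. Also $w_i(f_\eps)\in D$, because
$w_i(f_\eps)$ is at least the payoff of the branch.

Pass to a subsequence on which $H$ is constant, $f_\eps\to f'$ and
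$\mu_\eps\to\mu$. Then $\mu\le\ell$ is a value of $\theta$, and $H$ consists of
main edges of $M'[\mu]$. Since $H$ avoids $B$, case (iv) holds, with any of the
$f_\eps$ as $f$.

\emph{Positivity.}
Suppose that $\rhd_a$ is $>$. The payoff is then $\MPs$, so $B=\emptyset$ and
case (iv) does not occur. Replace $\theta$ by $\max(\theta,\eta)$, where
$\eta=1/(n\Lambda+1)$. This preserves (B2). For (B1), consider a simple cycle
$C$ of $\kappa$ whose old level was below $\eta$. For small $\eps$ we have
$0<\theta_\eps<\eta$ on $C$, and $y(C)\ge\theta_\eps\,x'(C)>-1$. If $y(C)\ge1$,
then $y(C)\ge\eta\,x(C)$. Otherwise $y(C)=0$, so $x(C)\le\eps n<1$. By
integrality $x(C)\le0$, and again $y(C)\ge\eta\,x(C)$.
\end{proof}

\begin{lemma}\label{lem:region}
If Eve wins $W$ from some position of a subarena $M$ over $Z$, then $M$
contains a region over $Z$.
\end{lemma}
\begin{proof}
If $\Spin_a=\Spin_0$, every $a$-block is an $a$-region. Indeed, letting Adam
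follow main edges in Lem.~\ref{lem:block-sound} gives the required main paths.
We may thus assume that $M$ has no trivial $0$-block, and is $0$-tame. Let
$\sigma$ win $W$.

\emph{The case $\MPs$.}
Here all options have the same $x$ and $B$. If $\rhd_a$ is $\ge$, let $G_a$ be
the set of finite plays that end with an edge of $R_a$ or have
$y_a(h)<-\eps|h|$. If it is $>$, let $G_{a,m}$, for $m\ge1$, be the set of
those that end with an edge of $R_a$ or have $y_a(h)<|h|/m$. A play outside
$\Spoil_0$ with infinitely many prefixes in all these sets is in no $\Psi_a$.
So Lem.~\ref{lem:tree} gives, for each small $\eps$, a tree satisfying
(T1)--(T3) for some option. One option occurs for arbitrarily small $\eps$.
Lem.~\ref{lem:extract} gives a block, which is a region.

\emph{The case $\MPi$.}
Let $G_0=\{h\mid w_i(h)<-\eps|h|\}$. For $a\ne0$, let $G_a$ be the set of
finite plays ending with an edge of $R_a$. Again Lem.~\ref{lem:tree} applies,
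with option $0$. If for arbitrarily small $\eps$ the resulting tree is disjoint
from $G_0$, then Lem.~\ref{lem:extract} gives a $0$-block. Otherwise, fix an
$\eps$-tree $S$ disjoint from $G_a$ for some $a\ne0$. Its weight is
$x'=1-\eps-K\mathbf 1_{B_0}$.

Let $M'$ be the set of moves that $\sigma$ plays at elements of $S$ of
arbitrarily large $x'$-weight. For large $N$, every $h\in S$ with $x'(h)\ge N$
has $\sigma(h)\in M'$, and its one-edge extensions outside $Z$ are in $S$.
There are finitely many moves, so $M'$ is a subarena over $Z$ avoiding $R_a$.
We show that it is an $a$-region.

Eve wins $W\cup\Spoil_0$ from every $p\in\pos(M')$, as follows. She picks
$h\in S$ ending in $p$ with $x'(h)\ge N$, and imitates $\sigma$ from $h$ until
the weight falls below $N$. She then picks again from the current position. An
infinite play with finitely many picks shares a suffix with a play of $\sigma$,
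so it is in $W$. A play with infinitely many picks is a concatenation of
segments of negative $x'$-weight, so it is in $\Dense(B_0)$.

In particular, each position has a main path that reaches $Z$ or lies in
$W\cup\Dense(B_0)$. A main path in $\Dense(B_0)$ leads to a main simple cycle
meeting $B_0$, and so yields a main path in $\Spin_0$.

It remains to cover $M'$ by $a$-blocks. Let $Z'$ consist of $Z$ and the
positions covered so far. The moves of $M'$ with source outside $Z'$, if any,
form a subarena over $Z'$. If it has no trivial $a$-block, it is $a$-tame. Take
a strategy winning $W\cup\Spoil_0$ in it, and an infinite play of this strategy
outside $\Spoil_a$. This play lies in $W$ and avoids $R_a$. By
Lem.~\ref{lem:normal} it lies in $\Psi_0\cup\Psi_a$, so $\pay_i\ge0$. We can
therefore apply Lem.~\ref{lem:tree} with option $a$ and the single set $G_0$,
for every small $\eps$. Lem.~\ref{lem:extract} then gives an $a$-block over
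$Z'$. Repeating this covers $M'$.
\end{proof}

Now let $X$ be the set of nonterminal positions from which Eve wins, and
suppose that it is nonempty. Let $M$ consist of the moves from $X$ whose edges
all end in $X\cup Z_0$. By prefix-independence, winning strategies use only
these moves. So Eve wins everywhere in $M$, and every position has a main path
that reaches $Z_0$ or lies in $W$. Repeated use of Lem.~\ref{lem:region} on the
positions not yet covered shows that $M$ is a certificate.

\subsection{Complexity}

We guess and verify optimal positional strategies for both sides of each
player's zero-sum game, and compute all values. The arena has at most
$|V|\,(2|V|)^{|P|-1}(|V|+1)$ positions. It suffices to show that a certificate
can be guessed and checked in time polynomial in the size of the weighted
arena. A certificate has at most $n$ regions and at most $n$ blocks in total.

A main path from a position can lie in $W$ exactly when the position reaches,
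by main edges, a main cycle whose mean $w_i$-weight is in its obligation. This
condition, its variant with $\Spin_0$, triviality of a block, and (B1) are all
checked by cycle-weight computations.

For (B2), fix $p$, and let $\ell$ range from one value of $\theta$ up to, but
excluding, the next one, or up to $\infty$. The set $M[\ell]$ is constant on
this interval. A witness for (i) or (iv), or a cycle meeting $B$, works on the
whole interval. A cycle for (iii) works on an initial part, and any other cycle
for (ii) on a final part. So two witnesses per interval suffice. In (iv), we
may take $f$ to be a simple cycle, and $f'$ a vertex of the polytope of
frequency vectors on $H$ with $w_i(f')\ge\inf D$. Both have polynomial size.

Once these witnesses, $\kappa$, and the order of the values of $\theta$ are
fixed, the remaining conditions are strict or non-strict linear inequalities in
at most $n$ values of $\theta$. Each inequality has polynomial size. A feasible
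system of this kind has a rational solution of polynomial size, whatever the
number of inequalities~\cite[Ch.~10]{Sch86}. Together with
Lem.~\ref{lem:reduction}, this proves Thm.~\ref{thm:mp}.\qed

\end{document}
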